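\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Odd circuits and generic solutions to translation-invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frederickson and Yepremyan recently proved an $\F_q$-analogue of the Bondy--Simonovits Theorem: any $CN^{1/k}$ vectors in $\F_q^n$, where $N=q^n$, include a circuit of size exactly $2k$. They asked whether, for $q\ge3$, the exponent needed to force a circuit of size $2k+1$ also tends to $0$ as $k$ grows. We settle this question for every $q$. If $q$ is odd, then $CN^{1/k}$ vectors already force a circuit of size exactly $2k+1$. If $q=2^r$, then the answer is negative: $CN^{1/\min(k,r)}$ vectors suffice, and this is best possible up to the constant $C$ whenever $k\ge r$.

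Our method also finds generic solutions to equations which are fixed in advance and have no symmetry. Consider any translation-invariant system of $m$ equations over a prime field $\F_p$ whose shortest implied equation has $g$ variables. We show that the largest subset of $\F_p^n$ with no generic solution has size $N^{\Theta_{p,m}(1/g)}$. The proofs combine elementary information inequalities with Ramsey's Theorem and do not use the polynomial method.
\end{abstract}

\section{Introduction}

\subsection{Equations in an odd number of variables}

We study systems of linear equations
\[\label{eq:system}
\lambda_{j,1}x_1+\cdots+\lambda_{j,s}x_s=0\qquad(j=1,\ldots,m)\tag{\textbf{Sys}}\]
over a finite field $\F_q$. We ask how large a set $A\subseteq\F_q^n$ must be before it contains a solution with no accidental linear structure. Throughout, $N:=q^n$, and the field and the system stay fixed as $n$ grows. The system is \emph{affine-type}, or \emph{translation-invariant}, if the coefficients of each equation sum to zero. Every other system is avoided by an affine hyperplane, so only affine-type systems will concern us.

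\begin{definition}
A \emph{relation} of $(x_1,\ldots,x_s)\in(\F_q^n)^s$ is a vector $\nu\in\F_q^s$ with $\sum_i\nu_ix_i=0$. The tuple is a \emph{generic solution} to~\eqref{eq:system} if its relations are exactly the $\F_q$-linear combinations of the rows $(\lambda_{j,1},\ldots,\lambda_{j,s})$.
\end{definition}

A \emph{circuit} is a minimal linearly dependent set of vectors. For $s\ge3$, the circuits of size $s$ are precisely the generic solutions to single equations with $s$ nonzero coefficients. The sphere-packing bound shows that a set with no circuit of size \emph{at most} $2k$ has $O(N^{1/k})$ elements. Frederickson and Yepremyan proved that it is enough to forbid the single size $2k$. This parallels the theorem of Bondy and Simonovits~\cite{BS} on even cycles and the theorem of Ruzsa~\cite{Ruzsa} on equal sums of distinct integers.

\begin{theorem}[Frederickson, Yepremyan~\cite{FY}]\label{thm:FY}
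For each prime power $q$ and each $k\ge2$ there is a constant $C$ such that every $A\subseteq\F_q^n$ with $|A|\ge CN^{1/k}$ contains a circuit of size exactly $2k$.
\end{theorem}

Their circuits solve symmetric equations, which come from two representations of one vector by the same linear form. An odd circuit cannot arise in this way. Indeed, over $\F_2$ half of the space avoids all odd circuits, just as bipartite graphs avoid all odd cycles. For $q\ge3$ the situation is different. Ellenberg and Gijswijt~\cite{EG} showed that $O(N^{1-\delta})$ vectors force a circuit of size $3$, and Sauermann~\cite{Sauermann} used the slice rank method to obtain a bound of this shape for longer equations. The resulting $\delta$ decays superexponentially with the number of variables (see~\cite[Section 8.1]{FY}), whereas Theorem~\ref{thm:FY} improves as the circuit gets longer. This led to the following question.

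\begin{question}[{\cite[Question 8.2]{FY}}]\label{q:main}
Fix $q\ge3$. Suppose that $A\subseteq\F_q^n$ has no generic solution to any affine-type equation with $2k+1$ nonzero coefficients. Must $|A|=O(N^{1-\delta_q(k)})$, where $\delta_q(k)\to1$ as $k\to\infty$?
\end{question}

Our first main result shows that the answer depends on the characteristic. In odd characteristic, circuits of size $2k+1$ are forced by the same bound as circuits of size $2k$.

\begin{theorem}\label{thm:odd}
Let $q$ be a prime power and let $k\ge2$. Put
\[\kappa:=\begin{cases}k&\text{if $q$ is odd,}\\ \min(k,r)&\text{if $q=2^r$.}\end{cases}\]
There is a constant $C$ such that every $A\subseteq\F_q^n$ with $|A|\ge CN^{1/\kappa}$ contains a circuit of size exactly $2k+1$. Moreover, this circuit can be taken to solve an affine-type equation.
\end{theorem}

The next proposition supplies lower bounds. Its first part is the usual Gilbert--Varshamov argument.

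\begin{prop}\label{prop:lower}
Let $q$ be a prime power and let $n\ge1$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For every $s\ge2$, some $A\subseteq\F_q^n$ with $|A|\ge N^{1/(s-1)}/q$ has no circuit of size at most $s$.
\item If $q=2^r$, then some $A\subseteq\F_q^n$ with $|A|=N^{1/r}/2$ has no circuit of odd size.
\end{enumerate}
\end{prop}

Thus for odd $q$, Question~\ref{q:main} has a positive answer with $\delta_q(k)=1-1/k$, and no value above $1-1/(2k)$ is possible. For $q=2^r$ it has a negative answer, and Theorem~\ref{thm:odd} gives the exact order of magnitude as soon as $k\ge r$. Together with Theorem~\ref{thm:FY}, we obtain a Bondy--Simonovits Theorem for circuits of either parity.

\begin{cor}\label{cor:matroid}
Fix $s\ge4$. Let $f(n)$ be the largest size of a simple $\F_q$-representable matroid of rank at most $n$ with no circuit of size exactly $s$.
\begin{enumerate}[label=\normalfont(\roman*)]
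\item If $q$ is odd, then $f(n)=O(q^{n/\lfloor s/2\rfloor})$.
\item If $q=2^r$ and $s\ge2r+1$ is odd, then $f(n)=\Theta(2^n)$.
\end{enumerate}
\end{cor}

\subsection{Systems of linear equations}

In Theorems~\ref{thm:FY} and~\ref{thm:odd}, the coefficients of the equation may depend on $A$. Much less is known when the coefficients are prescribed and the equation is not symmetric. Gijswijt~\cite{Gijswijt} proved a bound $O(N^{1-\delta})$, for some $\delta>0$, for generic solutions to a wide class of systems that he called tame. In the integers, Gir\~ao, Hurley, Illingworth, and Michel~\cite{GHIM} showed that $O(\sqrt N)$ elements of $[N]$ force a solution in distinct integers to any equation of genus at least two. Jing, Pohoata, and Xu~\cite{JPX} treated equations in at least five variables inside large $K_{s,t}$-free sets.

The \emph{girth} of~\eqref{eq:system} is the least number of nonzero coefficients in a nonzero linear combination of its equations. Our second main result says that large girth alone makes the extremal exponent small.

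\begin{theorem}\label{thm:systems}
Let $q$ be a power of a prime $p$, and let $k,m\ge1$. Suppose that~\eqref{eq:system} is an affine-type system of $m$ linearly independent equations with coefficients in $\F_p$ and with girth at least $(k+1)p^{2m+2}$. Then there is a constant $C$ such that every $A\subseteq\F_q^n$ with $|A|\ge CN^{1/k}$ contains a generic solution to~\eqref{eq:system}.
\end{theorem}

Over a prime field, this determines the extremal exponent of every affine-type system up to a factor depending only on $p$ and $m$.

\begin{cor}\label{cor:exponent}
Consider an affine-type system of $m$ independent equations over $\F_p$ with girth $g\ge3$. The largest subset of $\F_p^n$ with no generic solution has size $\Omega(N^{1/(g-1)})$ and $O(N^{3p^{2m+2}/g})$. In particular, $O(N^{3p^4/s})$ vectors force a generic solution to any given affine-type equation with $s\ge3$ nonzero coefficients.
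\end{cor}

\noindent
\textbf{Remark.} The restriction to coefficients in $\F_p$ cannot be dropped. If two coefficients of an equation have ratio outside $\F_p$, then $\F_p^n\subseteq\F_q^n$ contains no generic solution, however long the equation is (compare~\cite{FY}). So if Question~\ref{q:main} is read as a question about each equation separately, then its answer is positive exactly when $q$ is prime.

\medskip
In odd characteristic we also get a Tur\'an-type theorem for matroids. It resembles the bounds of Jiang and Seiver~\cite{JS} for long subdivisions of graphs, but it needs no parity condition. The \emph{corank} of a matroid is its size minus its rank.

\begin{cor}\label{cor:restriction}
Let $q$ be a power of an odd prime $p$, and let $M$ be an $\F_p$-representable matroid of corank $m\ge1$ and girth at least $(k+1)p^{2m+2}$. There is a constant $C$ such that every simple $\F_q$-representable matroid of rank $n$ with at least $Cq^{n/k}$ elements has a restriction isomorphic to $M$.
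\end{cor}

\subsubsection{Our methods: robust words}

From~\cite{FY} we take the idea of a sum that can be represented \emph{robustly}, so that a new representation can be chosen to avoid all earlier choices. Our operation of repeating a letter plays the part of their tulips. Repairing a degenerate solution by exchanging blocks of it for new blocks with the same sum is a strategy used by Sauermann and Zakharov~\cite{SZ}.

The new ingredient is a way to control all linear forms on one tuple at the same time. To each form we attach the space of forms whose values it almost determines. We show that these spaces obey a few exact rules, which reduces both main theorems to finite linear algebra. The rules come from Shannon's inequalities evaluated at one typical point, in the spirit of Kolmogorov complexity~\cite{HRSV} and pseudofinite dimension~\cite{Hrushovski}. The only outside result that our two main proofs use is Ramsey's Theorem.

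\medskip
\noindent
\textbf{Notation.} We abbreviate $\F_q$ to $\F$, and logarithms are natural. For $\mu\in\F^t$ and $x\in(\F^n)^t$, put $\mu\cdot x:=\sum_i\mu_ix_i$. For $J\subseteq[t]$, we write $\F^J$ for the space of vectors in $\F^t$ supported in $J$, and $\one_J$ for the indicator vector of $J$. The vector $\mu|_J$ agrees with $\mu$ on $J$ and vanishes elsewhere. Angle brackets denote linear span, and $e_i$ is a standard basis vector.

\medskip
\noindent
\textbf{Organization.} Section~\ref{sec:prelim} gives the lower bounds and recalls a fact from linear algebra. Section~\ref{sec:frames} outlines the method and proves the main lemma. We prove Theorem~\ref{thm:odd} in Section~\ref{sec:odd}, and Theorem~\ref{thm:systems} and its corollaries in Section~\ref{sec:systems}. Section~\ref{sec:concluding} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
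For (i), let $A$ be maximal subject to having no circuit of size at most $s$. Every vector is then a linear combination of at most $s-1$ elements of $A$, so $N\le(q|A|)^{s-1}$.

For (ii), let $A:=\{x\in\F_2^n:x_1=1\}\subseteq\F_q^n$, which has $2^{n-1}$ elements. The relations of a tuple from $A$ have a basis with entries in $\F_2$. Hence the elements of any circuit in $A$ sum to zero, and the first coordinate shows that their number is even.
\end{proof}

Let $W$ be a subspace of $\F^t$. A nonzero vector $\xi\in W$ is \emph{minimal} in $W$ if $W\cap\F^{\supp\xi}=\langle\xi\rangle$. We will use the reduced echelon basis $v_1,\ldots,v_a$ of $W$. It comes with \emph{pivot} coordinates $i_1,\ldots,i_a$ such that $v_j$ has entry $1$ at $i_j$ and entry $0$ at the other pivots. Thus
\begin{equation}\label{eq:echelon}
\xi=\sum_{j=1}^a\xi_{i_j}v_j\qquad\text{for every }\xi\in W.
\end{equation}
In particular, each $v_j$ is minimal in $W$.

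\section{Robust words}\label{sec:frames}

\subsection{Proof outline}

Suppose that $q$ is odd and that $|A|^2$ is much larger than $N$. For a typical pair $(b_1,b_2)\in A^2$, each of $b_1+b_2$ and $b_1-b_2$ has many other representations of the same shape. Choosing $y_1+y_2=b_1+b_2$ and $z_1-z_2=b_1-b_2$ gives
\[y_1+y_2-z_1+z_2-2b_2=0,\]
which is a relation among five elements. In the same way, two forms in $k$ variables which differ in one coefficient give a relation among $2k+1$ elements.

The difficulty is to make this relation a circuit. When $|A|^k$ is much larger than $N$, every value $\mu\cdot b$ at a typical $b\in A^k$ has many representations. However, these may all agree on some other form $\xi$, and then they satisfy an unwanted relation. We collect such forms $\xi$ in a space $\Phi(\mu)$. The good case is $\Phi(\mu)=\langle\mu\rangle$. When this fails, the minimal vectors of $\Phi(\mu)$ are shorter forms for which the good case does hold, and we build the circuit from those instead. The following definition lists everything that we need to know about the spaces $\Phi(\mu)$.

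\begin{definition}\label{def:frame}
A \emph{$(k,d)$-frame of length $t$} in $A\subseteq\F^n$ consists of a linearly independent tuple $b\in A^t$ and a subspace $\Phi(\mu)\subseteq\F^t$ for each $\mu\in\F^t$, such that the following hold.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} We have $\mu\in\Phi(\mu)\subseteq\F^{\supp\mu}$, and $\Phi(\xi)\subseteq\Phi(\mu)$ for all $\xi\in\Phi(\mu)$.
\item\label{A2} If $\xi\in\Phi(\mu)$ and $J\subseteq[t]$, then $\xi|_J\in\Phi(\mu|_J)$.
\item\label{A3} If $|\supp\mu|\ge k$, then $\Phi(\mu)\ne\F^{\supp\mu}$.
\item\label{A4} Suppose that $|\supp\mu|\ge2$ and $\Phi(\mu)=\langle\mu\rangle$. For every subspace $U\subseteq\F^n$ of dimension at most $d$, there is $y\in A^t$ such that $\mu\cdot y=\mu\cdot b$ and $\xi\cdot y\notin U$ for all $\xi\in\F^{\supp\mu}\setminus\langle\mu\rangle$.
\end{enumerate}
The frame is \emph{homogeneous} if the following also holds. Whenever $J,J'\subseteq[t]$ have the same size and $\pi:\F^J\to\F^{J'}$ is induced by the increasing bijection $J\to J'$, we have $\Phi(\pi\mu)=\pi\Phi(\mu)$ for all $\mu\in\F^J$.
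\end{definition}

\subsection{Finding a frame}

\begin{lemma}\label{lem:frame}
For every prime power $q$ and all positive integers $k,d,t$, there is a constant $C$ such that every $A\subseteq\F_q^n$ with $|A|\ge CN^{1/k}$ has a homogeneous $(k,d)$-frame of length $t$.
\end{lemma}

\begin{proof}
It is enough to find frames of every length, without homogeneity. Indeed, take a frame of length $t_0$, and color each $J\subseteq[t_0]$ of size $j\le t$ by the map $\mu\mapsto\Phi(\mu)$ on $\F^J$, transferred to $\F^j$ by the increasing bijection. This makes sense by~\ref{A1}, and the number of colors depends only on $q$ and $t$. If $t_0$ is large in terms of $q$ and $t$, then Ramsey's Theorem gives $t$ indices on which the color of a set depends only on its size. The restriction to these indices is a homogeneous frame.

Let $X$ be uniformly distributed on $A^t$. For $x\in A^t$ and a subspace $\Lambda\subseteq\F^t$, let $X\sim_\Lambda x$ be the event that $\lambda\cdot X=\lambda\cdot x$ for all $\lambda\in\Lambda$. Define
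\begin{align*}
h_x(\Lambda)&:=-\log\PP(X\sim_\Lambda x),\\
D_x(\Lambda,\xi)&:=h_x(\Lambda+\langle\xi\rangle)-h_x(\Lambda)=-\log\PP(\xi\cdot X=\xi\cdot x\mid X\sim_\Lambda x).
\end{align*}
We write $D_x(\mu,\xi)$ for $D_x(\langle\mu\rangle,\xi)$. The function $h_x$ is monotone in $\Lambda$, and it satisfies $h_x(\F^J)=|J|\log|A|$ and $h_x(\langle\xi\rangle)\ge\log|A|$ for $\xi\ne0$. Since the coordinates of $X$ are independent, we also have
\begin{equation}\label{eq:additive}
h_x(\Lambda+\Lambda')=h_x(\Lambda)+h_x(\Lambda')\qquad\text{if $\Lambda\subseteq\F^J$ and $\Lambda'\subseteq\F^{[t]\setminus J}$.}
\end{equation}
Finally, when $|\supp\mu|\ge2$, put
\[m_\mu(x):=\min\{D_x(\mu,\xi):\xi\in\F^{\supp\mu}\setminus\langle\mu\rangle\}.\]

Our first task is to choose a typical tuple.

\begin{claim}\label{cla:typical}
There is $K=K(q,t)>0$ such that, if $|A|\ge4q^t$, then some $b\in A^t$ satisfies the following.
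\begin{enumerate}[label=\normalfont\textbf{B\arabic*}]
\item\label{B1} The entries of $b$ are linearly independent.
\item\label{B2} $D_b(\Lambda',\xi)\le D_b(\Lambda,\xi)+K$ for all subspaces $\Lambda\subseteq\Lambda'$ and all $\xi$.
\item\label{B3} $h_b(\langle\mu\rangle)\le\log N+K$ for all $\mu$.
\item\label{B4} $\PP\big(m_\mu(X)\ge m_\mu(b)\mid\mu\cdot X=\mu\cdot b\big)\ge e^{-K}$ whenever $|\supp\mu|\ge2$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $b$ uniformly from $A^t$, independently of $X$. Each nonzero $\xi$ has $\xi\cdot b=0$ with probability at most $1/|A|$, so~\ref{B1} fails with probability at most $1/4$. The number of inequalities in~\ref{B2}--\ref{B4} depends only on $q$ and $t$. It therefore suffices to show that each of them fails with probability at most $e^{-K}$, and then to take $K$ large.

For~\ref{B2}, condition on the values $\lambda\cdot b$ with $\lambda\in\Lambda'$. Let $P'$ be the resulting distribution of $\xi\cdot b$, and let $P$ be its distribution given only the values with $\lambda\in\Lambda$. Then $\exp(D_b(\Lambda',\xi)-D_b(\Lambda,\xi))=P(\xi\cdot b)/P'(\xi\cdot b)$. The conditional expectation of this ratio is $\sum_{z:P'(z)>0}P(z)\le1$, so Markov's inequality applies.

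For~\ref{B3}, the expectation of $\exp(h_b(\langle\mu\rangle))$ is the number of values taken by $\mu\cdot X$. This is at most $N$, so Markov's inequality applies again.

For~\ref{B4}, fix a fiber $\{x\in A^t:\mu\cdot x=z\}$. If some tuples in it violate the inequality, let $x_0$ be one of them with $m_\mu(x_0)$ as small as possible. All violating tuples $x$ in the fiber have $m_\mu(x)\ge m_\mu(x_0)$. Since $x_0$ is itself violating, they form less than an $e^{-K}$-proportion of the fiber.
\end{proof}

Fix such a tuple $b$, and write $h:=h_b$ and $D:=D_b$.

\begin{claim}\label{cla:ineq}
For all $\mu,\xi,\zeta\in\F^t$, $a\in\F$, and $J\subseteq[t]$, we have
\begin{align}
D(\mu,\xi+a\zeta)&\le D(\mu,\xi)+D(\mu,\zeta)+K,\label{eq:sum}\\
D(\mu,\zeta)&\le D(\mu,\xi)+D(\xi,\zeta)+K,\label{eq:trans}\\
D(\mu|_J,\xi|_J)&\le D(\mu,\xi)+K.\label{eq:restrict}
\end{align}
\end{claim}

\begin{proof}
By monotonicity, the left sides of~\eqref{eq:sum} and~\eqref{eq:trans} are at most
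\[h(\langle\mu,\xi,\zeta\rangle)-h(\langle\mu\rangle)=D(\mu,\xi)+D(\langle\mu,\xi\rangle,\zeta).\]
Now apply~\ref{B2} to the last term, with $\Lambda=\langle\mu\rangle$ and with $\Lambda=\langle\xi\rangle$, respectively. For~\eqref{eq:restrict}, let $E:=\F^{[t]\setminus J}$. We have $E+\langle\mu\rangle=E+\langle\mu|_J\rangle$ and $E+\langle\mu,\xi\rangle=E+\langle\mu|_J,\xi|_J\rangle$. Hence~\eqref{eq:additive} gives $D(\mu|_J,\xi|_J)=D(E+\langle\mu\rangle,\xi)$, and we apply~\ref{B2} once more.
\end{proof}

We now turn these approximate rules into exact ones by finding a gap in the values of $D$. Define
\[T_0:=0,\qquad T_{i+1}:=2T_i+K+(t+d)\log q,\qquad T^*:=T_{q^{2t}}.\]
Choose $C\ge4q^t$ with $\log C>t(T^*+K)+K$. There are only $q^{2t}$ pairs $(\mu,\xi)$, so for some $i\le q^{2t}$ the interval $(T_i,T_{i+1}]$ contains none of the numbers $D(\mu,\xi)$. Write $T:=T_i\le T^*$ and $T':=T_{i+1}$, and set
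\[\Phi(\mu):=\{\xi\in\F^t:D(\mu,\xi)\le T\}=\{\xi\in\F^t:D(\mu,\xi)\le T'\}.\]

Clearly $0,\mu\in\Phi(\mu)$. Since $2T+K\le T'$, inequality~\eqref{eq:sum} shows that $\Phi(\mu)$ is a subspace, \eqref{eq:trans} shows that $\Phi(\xi)\subseteq\Phi(\mu)$ for $\xi\in\Phi(\mu)$, and~\eqref{eq:restrict} gives~\ref{A2}. For $\xi\ne0$ we have $D(0,\xi)\ge\log|A|>T$, so $\Phi(0)=\{0\}$. Applying~\ref{A2} with $J=[t]\setminus\supp\mu$ now gives $\Phi(\mu)\subseteq\F^{\supp\mu}$. This proves~\ref{A1}.

For~\ref{A3}, suppose that $J:=\supp\mu$ has size at least $k$ and that $\Phi(\mu)=\F^J$. Adding the vectors $e_j$ with $j\in J$ to $\langle\mu\rangle$ one at a time and using~\ref{B2}, we get
\[h(\F^J)-h(\langle\mu\rangle)\le\sum_{j\in J}\big(D(\mu,e_j)+K\big)\le t(T+K).\]
By~\ref{B3}, the left side is at least $k\log|A|-\log N-K\ge\log C-K$. This contradicts the choice of $C$.

For~\ref{A4}, suppose that $\Phi(\mu)=\langle\mu\rangle$, so that $m_\mu(b)>T'$. Let $Y:=\{x\in A^t:\mu\cdot x=\mu\cdot b\}$, and let $Y'$ be the set of $x\in Y$ with $m_\mu(x)>T'$. By~\ref{B4}, we have $|Y'|\ge e^{-K}|Y|$. Fix $\xi\in\F^{\supp\mu}\setminus\langle\mu\rangle$ and $z\in U$. If some $x\in Y'$ has $\xi\cdot x=z$, then the number of tuples in $Y$ with this property is $e^{-D_x(\mu,\xi)}|Y|<e^{-T'}|Y|$. There are at most $q^{t+d}$ pairs $(\xi,z)$. Hence fewer than $q^{t+d}e^{-T'}|Y|\le e^{-K}|Y|$ tuples of $Y'$ are ruled out, and any remaining tuple serves as $y$.
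\end{proof}

\subsection{Working with a frame}

Fix a homogeneous $(k,d)$-frame of length $t$. A \emph{word} is a sequence of at most $t$ nonzero elements of $\F$, which we call its \emph{letters}. It is \emph{constant} if all its letters are equal. We identify a word $w$ of length $\ell$ with $(w,0,\ldots,0)\in\F^t$, so that $\Phi(w)\subseteq\F^\ell$. The word \emph{of} a vector $\mu\in\F^t$ is the sequence of its nonzero entries, in order.

\begin{definition}
A vector or word $\mu$ is \emph{robust} if $|\supp\mu|\ge2$ and $\Phi(\mu)=\langle\mu\rangle$.
\end{definition}

By homogeneity, a vector is robust if and only if its word is. By~\ref{A1}, nonzero multiples of robust vectors are robust. Homogeneity and~\ref{A2} also give the following \emph{deletion rule}: if $w'$ is obtained from $w$ by deleting its $i$-th letter, then deleting the $i$-th coordinate maps $\Phi(w)$ into $\Phi(w')$.

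\begin{lemma}\label{lem:words}
The following hold in every homogeneous $(k,d)$-frame of length $t$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\xi$ is minimal in $\Phi(\mu)$ and $|\supp\xi|\ge2$, then $\xi$ is robust.
\item If $(w_1,\ldots,w_\ell)$ is a robust word, $\ell<t$, and $i\in[\ell]$, then $(w_1,\ldots,w_i,w_i,\ldots,w_\ell)$ is robust.
\item Every constant word of length between $k+1$ and $t$ is robust.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), property~\ref{A1} gives $\Phi(\xi)\subseteq\Phi(\mu)\cap\F^{\supp\xi}=\langle\xi\rangle$.

For (ii), call the longer word $\mu$, and let $\xi\in\Phi(\mu)$. Deleting either letter $i$ or letter $i+1$ from $\mu$ leaves a robust word. So $\xi$ is proportional to $\mu$ on $[\ell+1]\setminus\{i\}$, and also on $[\ell+1]\setminus\{i+1\}$. These two sets meet because $\ell\ge2$, and hence $\xi\in\langle\mu\rangle$.

For (iii), we may assume $t\ge k+1$. Write $\Phi_j:=\Phi(\one_{[j]})\subseteq\F^j$. We first show by induction on $j$ that if $\Phi_j$ contains a standard basis vector, then $\Phi_j=\F^j$. This is clear for $j=1$. Let $j\ge2$ and $e_i\in\Phi_j$. Deleting a coordinate other than $i$ shows that $\Phi_{j-1}$ contains a standard basis vector, so $\Phi_{j-1}=\F^{j-1}$. Now $\one_{[j]}-e_i\in\Phi_j$, so homogeneity and~\ref{A1} give
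\[\F^{[j]\setminus\{i\}}=\Phi(\one_{[j]}-e_i)\subseteq\Phi_j.\]
Together with $e_i\in\Phi_j$, this completes the induction.

Suppose that some $\xi\in\Phi_{k+1}$ has $\xi_i\ne\xi_{i+1}$, where $i\le k$. Deleting coordinate $i+1$ or coordinate $i$ from $\xi$ gives two vectors of $\Phi_k$ whose difference is $(\xi_i-\xi_{i+1})e_i$. Then $\Phi_k=\F^k$, contrary to~\ref{A3}. So $\one_{[k+1]}$ is robust, and (ii) handles all greater lengths.
\end{proof}

The last lemma of this section lets us choose new representations of several robust sums while creating no relations beyond the obvious ones.

\begin{lemma}\label{lem:replace}
Let $\mu^1,\ldots,\mu^u\in\F^t$ be robust, where $ut\le d$. There exist $y^1,\ldots,y^u\in A^t$ with the following property. For $\zeta\in\F^t$ and $\xi^v\in\F^{\supp\mu^v}$ $(v\in[u])$, we have
\begin{equation}\label{eq:relation}
\zeta\cdot b+\sum_{v=1}^u\xi^v\cdot y^v=0
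\end{equation}
if and only if there are $a_1,\ldots,a_u\in\F$ such that $\xi^v=a_v\mu^v$ for all $v$ and $\zeta=-\sum_va_v\mu^v$.
\end{lemma}

\begin{proof}
Choose $y^1,\ldots,y^u$ in turn. To choose $y^v$, apply~\ref{A4} to $\mu^v$, with $U$ the span of the entries of $b,y^1,\ldots,y^{v-1}$. Since $\mu^v\cdot y^v=\mu^v\cdot b$, the stated condition implies~\eqref{eq:relation}.

Conversely, suppose that~\eqref{eq:relation} holds. Then $\xi^u\cdot y^u$ lies in the space $U$ used at step $u$, so $\xi^u=a_u\mu^u$ for some $a_u$. We may therefore replace $\xi^u\cdot y^u$ by $a_u\mu^u\cdot b$. Repeating this for $v=u-1,\ldots,1$ leaves $(\zeta+\sum_va_v\mu^v)\cdot b=0$. The conclusion follows because $b$ is linearly independent.
\end{proof}

In each relation~\eqref{eq:relation}, the coefficients sum to zero. All the circuits constructed below therefore solve affine-type equations.

\section{Odd circuits}\label{sec:odd}

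In this section we prove Theorem~\ref{thm:odd}. For $q=2$ we have $\kappa=1$ and there is nothing to prove, so assume that $q\ge3$ and hence $\kappa\ge2$. By Lemma~\ref{lem:frame}, we may fix a homogeneous $(\kappa,3k)$-frame of length $k$ in $A$.

We will use the fact that $2k+1$ vectors are distinct and form a circuit if their relations are the multiples of a single vector with no zero entry. We have two ways to produce such vectors. The first uses two robust sums.

\begin{lemma}\label{lem:two}
The set $A$ contains a circuit of size $2k+1$ in each of the following situations.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are robust vectors $\mu,\nu\in\F^k$ with supports $I,J$ satisfying $I\cup J=[k]$, which differ at exactly one coordinate of $I\cap J$ and agree at some coordinate of $I\cap J$.
\item There are two robust words of the same length which differ in exactly one position.
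\item There is a nonconstant robust word of length less than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $y,z$ be the tuples given by Lemma~\ref{lem:replace} for $\mu,\nu$, and let $S:=\supp(\mu-\nu)$. Consider the vectors $y_i$ $(i\in I)$, $z_j$ $(j\in J)$, and $b_i$ $(i\in S)$. Their number is
\[|I|+|J|+|I\triangle J|+1=2k+1.\]
By Lemma~\ref{lem:replace}, their relations correspond to the pairs $(a_1,a_2)$ for which $a_1\mu+a_2\nu$ is supported in $S$. A coordinate of $I\cap J$ where $\mu$ and $\nu$ agree forces $a_1+a_2=0$. So the relations are the multiples of $\mu\cdot y-\nu\cdot z-(\mu-\nu)\cdot b=0$, in which all $2k+1$ coefficients are nonzero.

For (ii), the two words have length at least $2$, so they agree in some position. By Lemma~\ref{lem:words}(ii), we may repeat that letter in both words until they have length $k$. Then (i) applies.

For (iii), let $w$ be the word, and choose $i$ with $w_i\ne w_{i+1}$. By Lemma~\ref{lem:words}(ii), the words
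\[(\ldots,w_i,w_i,w_{i+1},\ldots)\qquad\text{and}\qquad(\ldots,w_i,w_{i+1},w_{i+1},\ldots)\]
are robust. They differ in exactly one position, so (ii) applies.
\end{proof}

The second construction uses three robust sums with constant coefficients. It works only in odd characteristic, as Proposition~\ref{prop:lower}(ii) leads one to expect.

\begin{lemma}\label{lem:three}
Suppose that $q$ is odd and that a constant word of length $\ell$ is robust, where $2\ell-1\le k$. Then $A$ contains a circuit of size $2k+1$.
\end{lemma}

\begin{proof}
Partition $\{3,\ldots,k\}$ into sets $P$ and $Q$ with $|P|\ge\ell-2$ and $|Q|\ge\ell-1\ge1$. Put
\[I_1:=\{1,2\}\cup P,\qquad I_2:=\{1\}\cup Q,\qquad I_3:=\{2\}\cup Q,\qquad S:=\{2\}\cup P.\]
Each $I_v$ has at least $\ell$ elements, so $\one_{I_v}$ is robust by Lemma~\ref{lem:words}(ii). Let $y^1,y^2,y^3$ be given by Lemma~\ref{lem:replace}, and consider the vectors $y^v_i$ $(v\in[3],\ i\in I_v)$ and $b_i$ $(i\in S)$. Their number is $2|P|+2|Q|+5=2k+1$.

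The vector $a_1\one_{I_1}+a_2\one_{I_2}+a_3\one_{I_3}$ is supported in $S$ if and only if $a_1=-a_2=a_3$. In that case it equals $a_1(2e_2+\one_P)$. Since $q$ is odd, the support of $2e_2+\one_P$ is all of $S$. So the relations among our vectors are the multiples of one relation with no zero coefficient.
\end{proof}

It remains to show that one of these constructions is always available.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Lemma~\ref{lem:two}(iii), we may assume that
\[\label{eq:star}\text{every robust word of length less than $k$ is constant.}\tag{$*$}\]
This severely limits the ways in which a word can fail to be robust.

\begin{claim}\label{cla:basis}
Suppose that a word $\mu$ of length $\kappa$ is not robust, and let $v_1,\ldots,v_a$ be the reduced echelon basis of $\Phi(\mu)$. Then $a<\kappa$, all entries of each $v_j$ are $0$ or $1$, and some $v_j$ is robust. If $q$ is odd, then $v_1,\ldots,v_a$ have pairwise disjoint supports.
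\end{claim}

\begin{proof}
We have $a\ge2$ because $\mu$ is not robust, and $a<\kappa$ by~\ref{A3}. Each $v_j$ is minimal and vanishes at another pivot, so its support has size less than $k$. By Lemma~\ref{lem:words}(i), either $v_j$ is a standard basis vector or it is robust. In the second case its word is constant by~\eqref{eq:star}, and its pivot entry is $1$. The $v_j$ cannot all be standard basis vectors, since there are fewer than $\kappa$ of them and their span contains $\mu$.

Now let $q$ be odd, and suppose that $v_j$ and $v_{j'}$, with $j\ne j'$, both have entry $1$ at a coordinate $i$. Any vector of $\Phi(\mu)$ supported in $\supp(v_j-v_{j'})$ vanishes at $i$ and at all pivots other than those of $v_j$ and $v_{j'}$. By~\eqref{eq:echelon}, it is a multiple of $v_j-v_{j'}$. Thus $v_j-v_{j'}$ is minimal, and so it is robust. Its word has length less than $k$ and contains both $1$ and $-1$, which contradicts~\eqref{eq:star}.
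\end{proof}

\textbf{Case 1: $q=2^r$.} Let $\mu$ be a word of length $\kappa$ whose letters are linearly independent over $\F_2$. Such words exist because $\kappa\le r$. If $\mu$ were not robust, then Claim~\ref{cla:basis} and~\eqref{eq:echelon} would place all $\kappa$ letters of $\mu$ in the $\F_2$-span of fewer than $\kappa$ of them. So every such word is robust. In particular, $(\mu_1,\mu_2,\ldots,\mu_\kappa)$ and $(\mu_1+\mu_2,\mu_2,\ldots,\mu_\kappa)$ are both robust, and Lemma~\ref{lem:two}(ii) applies.

\textbf{Case 2: $q$ is odd, and no word of length less than $k$ is robust.} Here $\kappa=k$. A non-robust word of length $k$ would produce a shorter robust word by Claim~\ref{cla:basis}. So all words of length $k$ are robust, and Lemma~\ref{lem:two}(ii) applies to $(1,1,\ldots,1)$ and $(-1,1,\ldots,1)$.

\textbf{Case 3: $q$ is odd, and the shortest robust word has length $\ell<k$.} By~\eqref{eq:star}, the vector $\one_{[\ell]}$ is robust. If $k\ge2\ell-1$, then Lemma~\ref{lem:three} applies. Otherwise, consider the word
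\[\mu:=(\underbrace{1,\ldots,1}_{\ell-1},\underbrace{-1,\ldots,-1}_{k-\ell+1}).\]
Since $k\le2\ell-2$, each of the two letters occurs at most $\ell-1$ times. Suppose that $\mu$ is not robust. By Claim~\ref{cla:basis} and~\eqref{eq:echelon}, $\mu$ is constant on the support of each $v_j$, so all these supports have size less than $\ell$. But some $v_j$ is robust, which contradicts the choice of $\ell$. Hence $\mu$ is robust. It agrees with $\one_{[\ell]}$ on $[\ell-1]$ and differs from it at coordinate $\ell$, so Lemma~\ref{lem:two}(i) applies.
\end{proof}

Corollary~\ref{cor:matroid} now follows from Theorems~\ref{thm:FY} and~\ref{thm:odd} and Proposition~\ref{prop:lower}(ii), by representing the matroid as a set of vectors in $\F_q^n$.

\section{Systems of large girth}\label{sec:systems}

To prove Theorem~\ref{thm:systems}, we partition the variables in two ways. The first partition is into \emph{groups} whose columns sum to zero. Assigning one element of $A$ to each group gives a highly degenerate solution. The second partition covers most of the variables by \emph{piles} of variables with equal columns. We replace the values on each pile by a new representation of their sum. The two partitions are arranged so that every unwanted relation is destroyed.

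\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Put $\ell:=k+1$. Let $c_1,\ldots,c_s\in\F_p^m$ be the columns of~\eqref{eq:system}, which sum to zero. The \emph{class} of $c\in\F_p^m$ is the set $\{i\in[s]:c_i=c\}$.

The vectors whose classes have at least $\ell p^{m+2}$ elements span $\F_p^m$. Otherwise, a nonzero linear functional vanishing on all of them would give a nonzero combination of the equations with fewer than $p^m\cdot\ell p^{m+2}$ nonzero coefficients, contrary to the girth assumption. Choose a basis $\beta_1,\ldots,\beta_m$ among these vectors, and call their classes \emph{basic}. Call a class \emph{large} if it has at least $(p+1)\ell$ elements, and \emph{small} otherwise. Basic classes are large.

\textbf{Step 1: groups.} Mark every index in a small class, and mark $p+1$ indices in each large class that is not basic. At most $(p^m-1)(p+1)\ell$ indices are marked. We form disjoint groups of three kinds.
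\begin{enumerate}[label=(\alph*)]
\item In each basic class, form $p+1$ groups of size $p$.
\item For each marked index $i$, write $-c_i=\sum_ja_j\beta_j$ with $0\le a_j<p$. Form a group from $i$ and, for each $j$, exactly $a_j$ unused indices in the class of $\beta_j$.
\item The columns of the remaining indices sum to zero. Partition these indices into minimal nonempty sets whose columns sum to zero, and make each such set a group.
\end{enumerate}
There are enough indices for (a) and (b), since the number that they use from any basic class is at most
\[p(p+1)+(p-1)(p^m-1)(p+1)\ell\le\ell p^{m+2}.\]
The columns in each group sum to zero. Each group meets each class in at most $p$ indices. For groups of kind (c), this follows from minimality, since $p$ equal columns sum to zero.

\textbf{Step 2: piles.} List the indices of each large class so that indices from the same group are consecutive. In a basic class, begin with the groups of kind (a). In any other large class, begin with the marked indices. Now deal the list cyclically into $p+1$ piles. Every pile has at least $\ell$ indices, and these belong to distinct groups.

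\begin{claim}\label{cla:rows}
A vector $\nu\in\F_q^s$ is constant on each pile and sums to zero on each group if and only if it is an $\F_q$-linear combination of the rows of~\eqref{eq:system}.
\end{claim}

\begin{proof}
Each row has both properties, since piles lie inside classes and the columns in each group sum to zero. Conversely, suppose that $\nu$ has both properties.

Consider the class of $\beta_j$. Each of its groups of kind (a) meets all but one of its piles, and each pile is missed by exactly one of these groups. So among the $p+1$ values that $\nu$ takes on these piles, any $p$ sum to zero. The values are therefore all equal, say to $\varphi_j$. Let $\varphi:\F_p^m\to\F_q$ be the $\F_p$-linear map with $\varphi(\beta_j)=\varphi_j$ for all $j$. Then $\nu_i=\varphi(c_i)$ for every $i$ in a basic class.

If $i$ is marked, then its group gives $\nu_i=-\sum_ja_j\varphi_j=\varphi(c_i)$. Every other index shares a pile with a marked index. So $\nu_i=\varphi(c_i)$ for all $i\in[s]$, which says that $\nu$ is an $\F_q$-linear combination of the rows.
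\end{proof}

\textbf{Step 3: embedding.} By Lemma~\ref{lem:frame}, the set $A$ has a homogeneous $(k,s^2)$-frame of length $s$. Label the groups by distinct elements of $[s]$, and let $\gamma(i)$ be the label of the group containing $i$. For each pile $P$, the vector
\[\mu^P:=\sum_{i\in P}e_{\gamma(i)}\]
has a constant word of length $|P|\ge k+1$. It is therefore robust by Lemma~\ref{lem:words}(iii). There are at most $s$ piles, so we may take tuples $y^P$ as in Lemma~\ref{lem:replace}. Define $x\in A^s$ by
\[x_i:=\begin{cases}y^P_{\gamma(i)}&\text{if $i$ lies in the pile $P$,}\\ b_{\gamma(i)}&\text{if $i$ lies in a small class.}\end{cases}\]
By Lemma~\ref{lem:replace}, we have $\nu\cdot x=0$ if and only if $\nu$ is constant on each pile and $\sum_{i=1}^s\nu_ie_{\gamma(i)}=0$. The second condition says that $\nu$ sums to zero on each group. By Claim~\ref{cla:rows}, $x$ is a generic solution.
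\end{proof}

We finish by deducing the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
A generic solution contains a circuit of size $g$, so the lower bound follows from Proposition~\ref{prop:lower}(i). For the upper bound, put $L:=p^{2m+2}$. There is nothing to prove if $g<3L$. Otherwise, apply Theorem~\ref{thm:systems} with $k:=\lfloor g/L\rfloor-1\ge g/(3L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:restriction}]
Represent $M$ over $\F_p$, and let the rows of~\eqref{eq:system} be a basis for the relations of this representation. The system has $m$ equations and the same girth as $M$, and every generic solution represents $M$. These facts remain true if we multiply columns by nonzero scalars from $\F_p$.

Choose $\beta_1,\ldots,\beta_m$ as at the start of the proof of Theorem~\ref{thm:systems}, where only the girth assumption was used. Each basic class has at least two elements. Since $p$ is odd, every element of $\F_p$ is a sum of exactly $j$ nonzero elements, for each $j\ge2$. We may therefore rescale the columns in the basic classes so that the sum of all columns is zero. The system is then affine-type, and Theorem~\ref{thm:systems} applies.
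\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{The exponent for odd circuits}

For odd $q$, our results place the extremal exponent for circuits of size $2k+1$ between $1/(2k)$ and $1/k$, and we have not determined it. For $k=1$, the exponent is strictly less than $1/k$ by~\cite{EG}.

\begin{question}
Let $q$ be odd and let $k\ge2$. Is there $\varepsilon>0$ such that, for large $n$, every $A\subseteq\F_q^n$ of size at least $N^{1/k-\varepsilon}$ contains a circuit of size exactly $2k+1$?
\end{question}

For $q=2^r$ and $k\ge r$, the order of magnitude is known and one can ask for the leading constant. Our constants are very large because of the use of Ramsey's Theorem. Unlike~\cite{FY}, we also prove no supersaturation result.

\begin{question}
Let $q=2^r$, and let $k$ be large in terms of $r$. Does every simple $\F_q$-representable matroid of rank $n$ with no circuit of size $2k+1$ have at most $(1+o(1))2^{n-1}$ elements?
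\end{question}

\subsection{Systems with many equations}

We have not tried to optimize the factor $p^{2m+2}$ in Theorem~\ref{thm:systems}. Our proof relies on finding many equal columns, so a bound that is uniform in $m$ would seem to need a new idea.

\begin{question}
Fix a prime $p$. Suppose that the columns of an affine-type system over $\F_p$ include $K$ disjoint bases of the column space. Do $O(N^{C_p/K})$ vectors in $\F_p^n$ always contain a generic solution, where $C_p$ depends only on $p$?
\end{question}

\end{document}
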